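\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\baselineskip=16pt

\begin{center}
{{\bf The socle pairing in formal genus}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}


\vspace{25pt}

The subject of these notes is the rank of Faber's pairing on the
tautological ring of $\M_g$. Faber and Zagier found their relations
while studying the kernel of this pairing. Relations bound the rank from
above. We bound it from below.

The method is to treat the genus as a variable. The Gram determinant of
the pairing is then a polynomial, and its degree is found in Theorem 1.
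Every element of the kernel, in every genus, forces a zero of such a
polynomial. Theorem 2 lists the forced zeros, and Theorem 3 is the
inequality obtained by counting them. The consequences are collected in
Theorem 4. Summed over the genera up to any odd bound, the rank is more
than half of the largest value permitted by the numbers of $\kappa$
monomials. Outside a set of genera of arbitrarily small density, the
Gorenstein quotient of $R^*(\M_g)$ has dimension of exact order
$$\frac{1}{\sqrt{g}}\ e^{\pi\sqrt{g/3}}\ ,$$
as the Faber-Zagier relations predict.

These results fall short of the main open problems. We prove neither the
completeness of the Faber-Zagier relations nor an exact formula for the
rank.

\vspace{15pt}
\noindent {\bf A. The socle pairing}
\vspace{10pt}

\noindent I. {\em Gorenstein quotients.}
\vspace{10pt}

Let $\sS=\Q[\kappa_1,\kappa_2,\ldots]$, graded by $\deg \kappa_i=i$.
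Denote the partition function by $p$, and let
$$P(d)=\sum_{e=0}^d p(e)=\dim \sS_{\leq d}\ , \qquad
Q(d)=\sum_{e=0}^{d-1}P(e)\ , \qquad P(-1)=0\ .$$
For $g\geq 2$, the socle evaluation is
$$\phi_g:\sS\rightarrow \Q\ , \qquad
\phi_g(\alpha)=\int_{\Mbar_g}\alpha\,\lambda_g\lambda_{g-1}\ .$$
It vanishes outside degree $g-2$. The {\em Gorenstein quotient}
$G^*(\M_g)$ is the quotient of $\sS$ by the kernel of the bilinear form
$\phi_g(\alpha\beta)$. Since $\lambda_g\lambda_{g-1}$ vanishes on the
boundary, $G^*(\M_g)$ is a quotient of the tautological ring, both in
Chow and in cohomology.

In the same way, integration against $\lambda_g\lambda_{g-1}$ over
$\Mbar_{g,1}$ defines a quotient $G^*(\M_{g,1})$ of $\sS[\psi]$ with
socle in degree $g-1$. On pointed spaces, we use the $\kappa$ classes of
Arbarello and Cornalba.

The spaces $G^d(\M_g)$ and $G^{g-2-d}(\M_g)$ are dual. Therefore
\begin{equation}\label{triv}
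\dim G^*(\M_g)\ \leq\ \rho(g)\ =\
P\big(\lfloor \tfrac{g-2}{2}\rfloor\big)+
P\big(\lfloor \tfrac{g-3}{2}\rfloor\big)\ .
\end{equation}
Summation of the Hardy-Ramanujan formula yields
\begin{equation}\label{asym}
P(d)\sim \frac{e^{\pi\sqrt{2d/3}}}{2\pi\sqrt{2d}}\ ,\qquad
Q(d)\sim \frac{\sqrt{6d}}{\pi}\,P(d)\ ,\qquad
\rho(g)\sim \frac{e^{\pi\sqrt{g/3}}}{\pi\sqrt{g}}\ .
\end{equation}

\vspace{10pt}
\noindent II. {\em Earlier work.}
\vspace{10pt}

In {\em A conjectural description of the tautological ring}
\cite{Faber}, Faber proposed the equality $R^*(\M_g)=G^*(\M_g)$. The
equality holds for $g\leq 23$. Pixton disproved it in {\em The
tautological ring of $\M_{25}$ is not Gorenstein} \cite{Pix}.

The Faber-Zagier relations were proven by Pandharipande and Pixton in
{\em Relations in the tautological ring} \cite{PP1,PP2}. If these
relations span the kernel of the pairing for $2d\leq g-2$, then
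\eqref{triv} is asymptotically an equality. Indeed, the relations of
degree $d$ in that range are indexed by partitions of size less than $d$
with no part congruent to 2 mod 3, and the number of such partitions is
$o(p(d))$.

Much less is known about lower bounds. The ranks are tabulated for
$g\leq 36$ by Liu and Xu in {\em Computing top intersections in the
tautological ring} \cite{LX}. They are compared with ranks on the moduli
space of curves of compact type by Janda and Pixton in {\em Socle
pairings on tautological rings} \cite{JP}. Homological stability
\cite{Bol} shows that the $\kappa$ classes satisfy no relation in degrees
at most $g/3$. This gives
$$\dim R^*(\M_g)\ \geq\ e^{(\pi+o(1))\sqrt{2g/9}}\ ,$$
but says nothing about the pairing.

\vspace{10pt}
\noindent III. {\em Generating series.}
\vspace{10pt}

Let $f=1+f_1z+f_2z^2+\ldots$ have indeterminate coefficients, with $f_k$
of weight $k$. Define
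$$E(f)=\exp\Big(-\sum_{k\geq 1}a_k\kappa_k\Big)\ , \qquad
\text{where}\quad \log f=\sum_{k\geq 1}a_kz^k\ .$$
Certainly $E(f\tilde f)=E(f)E(\tilde f)$. For a partition $\mu$ of size
$|\mu|$ and length $\ell(\mu)$, let $f^\mu=\prod_i f_{\mu_i}$, and write
$$E(f)=\sum_\mu E_\mu\, f^\mu\ .$$
The passage from the $f_k$ to the $a_k$ is an invertible graded change
of variables. Hence the $E_\mu$ with $|\mu|=d$ form a basis of $\sS_d$.
Finally, let
$$m_k=\frac{1}{(2k+1)!!}\ , \qquad W_f(t)=\sum_{k\geq 0}m_kf_k\,t^k\ ,
\qquad f_0=1\ .$$

Two geometric results are required. The first is Faber's intersection
number formula, proven by Getzler-Pandharipande \cite{GP} and Givental
\cite{Giv}. If $k_i\geq 1$ and $\sum_i(k_i-1)=g-2$, then
\begin{equation}\label{fab}
\int_{\Mbar_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g\lambda_{g-1}
=c_g\,\frac{(2g-3+n)!}{\prod_i(2k_i-1)!!}\ ,\qquad
c_g=\frac{|B_{2g}|}{2^{2g-1}(2g)!}\ .
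\end{equation}
With the convention $(-1)!!=1$, the formula remains valid if $k_1=0$ and
all the other $k_i$ are at least 2. This follows from the string
equation, because $\sum_{i\geq 2}(2k_i-1)=2g-3+n$ in that case.

The second is the push-forward formula for $\kappa$ classes \cite{KMZ}.
On $\Mbar_{g,n}$,
\begin{equation}\label{push}
E(f)=\sum_{r\geq 0}\frac{1}{r!}\,
\pi_{r*}\prod_{i=n+1}^{n+r}\psi_i\big(1-f(\psi_i)\big)\ ,
\end{equation}
where $\pi_r$ forgets the last $r$ markings.

\begin{Lemma}\label{series}
For $g\geq 2$ and $0\leq j\leq g-1$,
\begin{align*}
\phi_g\big(E(f)\big)&=c_g\,(2g-3)!\ \big[W_f^{2-2g}\big]_{t^{g-2}}\ ,\\
\int_{\Mbar_{g,1}}\psi^{g-1-j}E(f)\,\lambda_g\lambda_{g-1}
&=c_g\,\frac{(2g-2)!}{(2g-3-2j)!!}\ \big[W_f^{1-2g}\big]_{t^j}\ .
\end{align*}
\end{Lemma}

\begin{proof}
Insert \eqref{push} with $n=0$ or $n=1$, and apply \eqref{fab}. When
$n=1$, the product of the $\psi_i$ at the new markings annihilates the
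difference between $\psi_1$ and $\pi_r^*\psi_1$. Each new marking
contributes a factor $1-W_f$. The sum over $r$ is
$$\sum_{r\geq 0}\frac{(2g-3+n+r)!}{r!}\,(1-W_f)^r
=(2g-3+n)!\ W_f^{2-2g-n}\ . \qedhere$$
\end{proof}

\vspace{15pt}
\noindent {\bf B. The determinant}
\vspace{10pt}

\noindent I. {\em Formal genus.}
\vspace{10pt}

Let $x$ be a variable, and let
$$F_j(x)=\prod_{i=1}^j(x-1-2i)\ .$$
Define a linear map $L_x:\sS\rightarrow\Q[x]$ by
\begin{equation}\label{defL}
L_x\big(E(f)\big)=\sum_{j\geq 0}F_j(x)\,\big[W_f^{1-x}\big]_{t^j}\ .
\end{equation}
We will see that $L_{2g}$ is related to $\M_{g,1}$ and that $L_{2g-1}$
is related to $\M_g$.

Fix $d\geq 1$. Our object of study is the polynomial
$$D_d(x)=\det\Big(L_x(E_\mu E_\nu)\Big)_{|\mu|,|\nu|\leq d}\ .$$
We will compare its degree with its visible zeros. The strategy is
borrowed from the proofs of the Shapovalov and Kac determinant formulas
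in representation theory, see \cite{KR}.

\vspace{10pt}
\noindent II. {\em The degree.}
\vspace{10pt}

For a power series $K$ in the variables $f_k$ and $\tilde f_k$, let
$$\det\nolimits_d K=
\det\Big([K]_{f^\mu\tilde f^\nu}\Big)_{|\mu|,|\nu|\leq d}\ .$$
The following two operations change the matrix by a unitriangular
factor, and so preserve $\det_d K$:
\begin{enumerate}
\item[(a)] multiplication of $K$ by a series in the $f_k$ alone, with
constant term 1,
\item[(b)] substitution of $f_k+\sum_{l>k}u_{kl}f_l$ for each $f_k$,
with $u_{kl}$ constant.
\end{enumerate}
The same operations are available for $\tilde f$.

Set $n=1-x$ and $b=1+\frac{n}{2}$. In terms of the rising factorial,
$F_j=(-2)^j(b)_j$. For arbitrary series $u$ and $\tilde u$ in $z$, let
$$\langle u,\tilde u\rangle=\sum_{k,l\geq 0}m_{k+l}\,u_k\tilde u_l\ .$$
The weight $j$ part of $\langle f,\tilde f\rangle^n$ is the coefficient
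of $t^j$ in $W_{f\tilde f}^n$. Therefore
$$L_x(E_\mu E_\nu)=F_{|\mu|+|\nu|}\cdot
\big[\langle f,\tilde f\rangle^n\big]_{f^\mu\tilde f^\nu}\ .$$
The Chu-Vandermonde identity may be written as
$$\frac{F_{i+j}}{F_iF_j}=\sum_{r\geq 0}
\frac{i(i-1)\cdots(i-r+1)\cdot j(j-1)\cdots(j-r+1)}{r!\,(b)_r}\ .$$
Replacing $f(z)$ by $f(sz)$ multiplies $f^\mu$ by $s^{|\mu|}$. We
conclude
\begin{equation}\label{factor}
D_d=\det\nolimits_d K\cdot\prod_{|\mu|\leq d}F_{|\mu|}^2\ ,
\end{equation}
where
$$K=\sum_{r=0}^d\frac{1}{r!\,(b)_r}\,
\partial_s^r\partial_{\tilde s}^r\,
\big\langle f(sz),\tilde f(\tilde sz)\big\rangle^n\,
\Big|_{s=\tilde s=1}\ .$$

We now let $n$ tend to $+\infty$. Put $\epsilon=n^{-1/2}$ and
$$f=1+\epsilon v\ ,\quad \tilde f=1+\epsilon\tilde v\ ,\quad
s=1+\epsilon y\ ,\quad \tilde s=1+\epsilon\tilde y\ .$$
Write $v^\circ=z\frac{dv}{dz}$. Direct expansion shows
\begin{multline*}
\frac{\langle f(sz),\tilde f(\tilde sz)\rangle}
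{\langle f,1\rangle\langle\tilde f,1\rangle}
=1+\epsilon^2\Big(\langle v,\tilde v\rangle
-\langle v,1\rangle\langle\tilde v,1\rangle\\
+y\,\langle v^\circ,1\rangle+\tilde y\,\langle\tilde v^\circ,1\rangle\Big)
+O(\epsilon^3)\ .
\end{multline*}
The $n^{th}$ power converges to the exponential of the expression in
parentheses. Convergence here means convergence of each coefficient in
the variables $v_k,\tilde v_k,y,\tilde y$. Moreover,
$$\frac{1}{(b)_r}\,\partial_s^r\partial_{\tilde s}^r
=\frac{n^r}{(b)_r}\,\partial_y^r\partial_{\tilde y}^r
\qquad\text{and}\qquad \frac{n^r}{(b)_r}\longrightarrow 2^r\ .$$
For the coefficients of $v^\mu\tilde v^\nu$ with $|\mu|,|\nu|\leq d$, we
obtain
$$\frac{K}{\langle f,1\rangle^n\langle\tilde f,1\rangle^n}
\ \longrightarrow\ \exp C(v,\tilde v)\ ,\qquad
C(v,\tilde v)=\sum_{k,l\geq 1}C_{kl}\,v_k\tilde v_l\ ,$$
where
$$C_{kl}=m_{k+l}-(1-2kl)\,m_km_l\ .$$
By (a), the denominator has no effect on $\det_d$. The change from $f$
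to $v$ multiplies the row and the column indexed by $\mu$ by
$\epsilon^{\ell(\mu)}$. Hence
\begin{equation}\label{limit}
\lim_{n\rightarrow+\infty}\ n^{-\sum_{|\mu|\leq d}\ell(\mu)}\,
\det\nolimits_d K=\det\nolimits_d\,\exp C\ .
\end{equation}

\begin{Lemma}\label{hankel}
For every $h\geq 1$, the matrix $(C_{kl})_{1\leq k,l\leq h}$ is
invertible.
\end{Lemma}

\begin{proof}
Extend the recursion $m_{k-1}=(2k+1)m_k$ to define $m_{-1}=1$ and
$m_{-2}=-1$. Consider the Hankel matrix
$$H=(m_{i+j})_{-1\leq i,j\leq h}\ .$$
The ratio $m_{i+j}/m_{i+h}$ is a polynomial in $i$ of degree exactly
$h-j$. So $\det H$ is a nonzero multiple of a Vandermonde determinant,
and $H$ is invertible.

The upper left $2\times 2$ block of $H$ is
$$J=\begin{pmatrix}-1&1\\1&1\end{pmatrix}\ ,\qquad J^{-1}=\tfrac12J\ .$$
Row $k$ of $H$ begins with $m_k\cdot(2k+1,\,1)$, and
$$(2k+1,\,1)\ J^{-1}\,(2l+1,\,1)^T=1-2kl\ .$$
Therefore $(C_{kl})$ is the Schur complement of $J$ in $H$.
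\end{proof}

By Lemma \ref{hankel}, Gaussian elimination applies to $C$ without
exchanges of rows. After substitutions of type (b), we have
$C=\sum_k\gamma_kv_k\tilde v_k$ with all $\gamma_k\neq 0$. The matrix of
$\exp C$ is then diagonal with nonzero entries
$$\frac{\prod_i\gamma_{\mu_i}}{|\Aut(\mu)|}\ .$$
So the limit \eqref{limit} is nonzero. Since $F_j$ has degree $j$,
equation \eqref{factor} yields the following result.

\begin{Theorem}\label{degree}
The polynomial $D_d(x)$ is nonzero, and
$$\deg D_d=\sum_{|\mu|\leq d}\big(2|\mu|+\ell(\mu)\big)\ .$$
\end{Theorem}

\vspace{10pt}
\noindent III. {\em Zeros.}
\vspace{10pt}

For $x\in\Q$, let $r_d(x)$ be the rank of the form $L_x(\alpha\beta)$ on
$\sS_{\leq d}$. The determinant of a polynomial matrix vanishes at each
point to order at least the corank. So $D_d$ vanishes at $x$ to order at
least $P(d)-r_d(x)$. We bound $r_d(x)$ at three families of integers.

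\begin{Proposition}\label{negative}
We have $r_d(1)=1$. For every integer $n\geq 1$,
$$P(d)-r_d(1-n)\ \geq\
\#\{\,\mu\ :\ |\mu|\leq d,\ \ell(\mu)\geq n\,\}\ .$$
\end{Proposition}

\begin{proof}
The first claim holds because $L_1(E(f))=1$.

For the second, let $x=1-n$. Consider the ring homomorphism
$$\sS\rightarrow\Q[z_1,\ldots,z_n]\ ,\qquad
\kappa_k\mapsto-\sum_iz_i^k\ ,$$
which sends $E(f)$ to $\prod_if(z_i)$. By \eqref{defL}, the functional
$L_x$ is the composition of this homomorphism with the functional
$$M(z_1^{k_1}\cdots z_n^{k_n})=F_{k_1+\ldots+k_n}\prod_im_{k_i}\ .$$
Suppose all the $k_i$ are positive, with sum $j$. Since
$F_j=-(n+2j)F_{j-1}$,
$$\sum_{i=1}^nM\left(\frac{z_1^{k_1}\cdots z_n^{k_n}}{z_i}\right)
=F_{j-1}\cdot\sum_{i}(2k_i+1)\cdot\prod_im_{k_i}
=-M(z_1^{k_1}\cdots z_n^{k_n})\ .$$
Hence $M$ annihilates the ideal generated by $\sigma_n+\sigma_{n-1}$,
where the $\sigma_i$ are the elementary symmetric polynomials. Modulo
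this ideal, the image of $\sS_{\leq d}$ is spanned by the monomials in
$\sigma_1,\ldots,\sigma_{n-1}$ of degree at most $d$. By conjugation of
partitions, the number of these monomials is the number of $\mu$ with
$|\mu|\leq d$ and $\ell(\mu)<n$.
\end{proof}

\begin{Proposition}\label{odd}
For every $g\geq 2$,
$$r_d(2g-1)\ \leq\ \dim G^*(\M_g)\ .$$
\end{Proposition}

\begin{proof}
The value $F_j(2g-1)$ is $2^j(g-2)!/(g-2-j)!$ for $j\leq g-2$, and is 0
for larger $j$. Therefore
\begin{equation}\label{expo}
L_{2g-1}\big(E(f)\big)
=2^{g-2}(g-2)!\ \big[e^{t/2}\,W_f^{2-2g}\big]_{t^{g-2}}\ .
\end{equation}
The exponential can be absorbed by a change of coordinate. For
$a\in\Q$, let
$$f^\sharp(z)=(1-az)^{-3/2}\,f\Big(\frac{z}{1-az}\Big)\ .$$
The term $z^k$ of $f$ contributes
$\sum_r(k+\frac32)_r\,\frac{a^r}{r!}\,z^{k+r}$ to $f^\sharp$. Since
$$m_{k+r}=\frac{m_k}{2^r\,(k+\frac32)_r}\ ,$$
we find $W_{f^\sharp}=e^{at/2}\,W_f$. Choose $a=\frac{1}{2-2g}$. By Lemma
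\ref{series}, the series \eqref{expo} is then a constant multiple of
$\phi_g(E(f^\sharp))$.

We work modulo degrees greater than $g-2$. Let
$U=E\big((1-az)^{-3/2}\big)$, and define a ring homomorphism $T$ by
$$T(\kappa_k)=\sum_{l\geq k}
\Big[\Big(\frac{z}{1-az}\Big)^k\Big]_{z^l}\,\kappa_l\ .$$
Then $E(f^\sharp)=U\cdot T(E(f))$. So, for a constant $c$ and all
$\alpha,\beta\in\sS$,
$$L_{2g-1}(\alpha\beta)=c\cdot\phi_g\big(U\,T(\alpha)\cdot T(\beta)\big)\ .$$
The right side factors through the pairing on $G^*(\M_g)$.
\end{proof}

\begin{Proposition}\label{even}
For every $g\geq 2d+1$,
$$r_d(2g)\ \leq\ \dim G^d(\M_{g,1})\ \leq\ \dim G^{\leq d}(\M_g)\ .$$
\end{Proposition}

\begin{proof}
Homogenization with $\psi$ is an isomorphism
$\alpha\mapsto\widehat\alpha$ from $\sS_{\leq d}$ to the degree $d$ part
of $\sS[\psi]$. For $j\leq g-1$,
$$F_j(2g)=\frac{(2g-3)!!}{(2g-3-2j)!!}\ .$$
By Lemma \ref{series}, the form $L_{2g}(\alpha\beta)$ is a constant
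multiple of
$$\int_{\Mbar_{g,1}}\widehat\alpha\,\widehat\beta\,\psi^{g-1-2d}\,
\lambda_g\lambda_{g-1}\ .$$
The first inequality follows.

Let $\pi:\Mbar_{g,1}\rightarrow\Mbar_g$ be the forgetful map. The ring
$\sS[\psi]$ is generated by $\psi$ and the classes
$\pi^*\kappa_k=\kappa_k-\psi^k$. The push-forward of a polynomial in
these classes is a polynomial in the $\kappa$ classes. By the projection
formula, $\pi^*$ carries the kernel of the pairing for $\M_g$ into the
kernel of the pairing for $\M_{g,1}$. We obtain a surjection
$$\bigoplus_{e=0}^d\psi^{d-e}\,G^e(\M_g)\rightarrow G^d(\M_{g,1})\ .
\qedhere$$
\end{proof}

The integers which occur in the three Propositions are distinct. Write
$u_+=\max(u,0)$.

\begin{Theorem}\label{zeros}
The polynomial $D_d(x)$ is divisible by
\begin{multline*}
(x-1)^{P(d)-1}\cdot
\prod_{|\mu|\leq d}\ \prod_{i=0}^{\ell(\mu)-1}(x+i)\cdot
\prod_{g= 2}^{2d+1}(x-2g+1)^{(P(d)-\dim G^*(\M_g))_+}\\
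\cdot\prod_{g\geq 2d+1}(x-2g)^{P(d)-\dim G^d(\M_{g,1})}\ .
\end{multline*}
\end{Theorem}

By Theorem \ref{degree}, only finitely many exponents in the last
product are nonzero.

\vspace{10pt}
\noindent IV. {\em Examples.}
\vspace{10pt}

The polynomials $D_1$ and $D_2$ have degrees 3 and 14. By \eqref{triv},
the dimensions of $G^*(\M_g)$ for $g=2,3,4$ are at most $1,2,3$. In
genus 5, the space $G^2$ is dual to $G^1$, so
$\dim G^{\leq 2}(\M_5)\leq 3$. These bounds account for all the zeros.
Up to nonzero constants,
\begin{align*}
D_1&=x\,(x-1)(x-3)\ ,\\
D_2&=(x+1)\,x^3(x-1)^3(x-3)^3(x-5)^2(x-7)(x-10)\ .
\end{align*}
The zero at $x=10$ is the Faber-Zagier relation in $R^2(\M_5)$. There is
no larger zero, so the pairing has no kernel in degrees at most 2 for
any $g\geq 6$.

\vspace{15pt}
\noindent {\bf C. The rank of the pairing}
\vspace{10pt}

\noindent I. {\em Counting zeros.}
\vspace{10pt}

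The factors $x+i$ in Theorem \ref{zeros} have total degree
$\sum_{|\mu|\leq d}\ell(\mu)$. They exactly cancel the length term of
Theorem \ref{degree}. Since
$$\sum_{|\mu|\leq d}|\mu|=d\,P(d)-Q(d)\ ,$$
the last two products of Theorem \ref{zeros} together have degree at
most
$$2d\,P(d)-2Q(d)-P(d)+1\ .$$
The first of the two products has degree at least
$$2d\,P(d)-\sum_{g=2}^{2d+1}\dim G^*(\M_g)\ .$$
After cancelling $2d\,P(d)$, we arrive at an inequality which involves
all genera at once.

\begin{Theorem}\label{master}
For every $d\geq 1$,
\begin{multline*}
\sum_{g=2}^{2d+1}\dim G^*(\M_g)\ \geq\ 2Q(d)+P(d)-1\\
+\sum_{g\geq 2d+1}\Big(P(d)-\dim G^d(\M_{g,1})\Big)\ .
\end{multline*}
\end{Theorem}

By Section B.IV, equality holds for $d=1$ and $d=2$.

\vspace{10pt}
\noindent II. {\em Consequences.}
\vspace{10pt}

Every term of the sum on the right side of Theorem \ref{master} is
nonnegative. By \eqref{triv}, the left side is at most
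\begin{equation}\label{sumrho}
\sum_{g=2}^{2d+1}\rho(g)=4Q(d)-P(d-1)\ .
\end{equation}
Together with Proposition \ref{even}, we find
\begin{equation}\label{defect}
\sum_{g\geq 2d+1}\Big(P(d)-\dim G^{\leq d}(\M_g)\Big)\ \leq\ 2Q(d)\ .
\end{equation}
The left side of \eqref{defect} is the total dimension of the kernel in
degrees at most $d$, summed over all genera beyond $2d$.

\begin{Theorem}\label{main}
The Gorenstein quotients satisfy the following bounds.
\begin{enumerate}
\item[(i)] For every $d\geq 1$,
$$\frac12\sum_{g=2}^{2d+1}\rho(g)\ <\
\sum_{g=2}^{2d+1}\dim G^*(\M_g)\ \leq\ \sum_{g=2}^{2d+1}\rho(g)\ .$$
\item[(ii)] For all sufficiently large $d$ and every $\eta>0$,
$$\dim G^{\leq d}(\M_g)\ \geq\ (1-\eta)\,P(d)$$
holds for all $g\geq 2d+1$ with at most $2\sqrt d/\eta$ exceptions.
\item[(iii)] For every $\delta>0$, there is a constant $c>0$ for which
$$\frac{c}{\sqrt g}\ e^{\pi\sqrt{g/3}}\ \leq\ \dim G^*(\M_g)\ \leq\
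\frac{1}{\sqrt g}\ e^{\pi\sqrt{g/3}}$$
holds outside a set of genera of upper density at most $\delta$.
\end{enumerate}
The lower bounds also hold for the tautological ring, in Chow and in
cohomology.
\end{Theorem}

\begin{proof}
Part (i) follows from Theorem \ref{master} and \eqref{sumrho}.

By \eqref{asym}, we have $Q(d)\leq\sqrt d\,P(d)$ for large $d$. Each
exceptional genus contributes more than $\eta P(d)$ to the left side of
\eqref{defect}. Part (ii) follows.

The upper bound in (iii) holds for all large $g$ by \eqref{triv} and
\eqref{asym}. For the lower bound, let $\tau=2/\delta$. Divide the large
integers into consecutive intervals of the form
$$2d+1\leq g\leq 2d'\ ,\qquad d'=d+\lceil\tau\sqrt d\,\rceil\ .$$
Such an interval contains at least $2\tau\sqrt d$ genera. By (ii) with
$\eta=\frac12$, all but $4\sqrt d$ of them satisfy
$$\dim G^*(\M_g)\ \geq\ \tfrac12P(d)\ .$$
The exceptions therefore have upper density at most $2/\tau=\delta$. On
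the same interval, $\rho(g)\leq 2P(d')$. By \eqref{asym}, the ratio
$P(d')/P(d)$ is bounded in terms of $\tau$. So, for the remaining
genera, $\dim G^*(\M_g)/\rho(g)$ is bounded below by a positive constant
depending only on $\delta$.
\end{proof}

\vspace{10pt}
\noindent III. {\em Remarks.}
\vspace{10pt}

Relations of degree at most $d$ occur only in genera $g<3d$. Of the
$d-1$ genera with $2d<g<3d$, part (ii) excludes $O(\sqrt d/\eta)$. In
all the others, the relations of $R^*(\M_g)$ and the further kernel of
the pairing together occupy at most a fraction $\eta$ of $\sS_{\leq d}$.
In this sense, Faber's perfect pairing conjecture and the Faber-Zagier
conjecture are both approximately true below the middle degree.

The method has two limitations. Since the genus is the variable of the
determinant, Theorem \ref{main} does not control a prescribed genus. And
we have not located the zeros of $D_d$ which remain after the factors of
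Theorem \ref{zeros} are removed. To replace $\frac12$ by $1-o(1)$ in part
(i) by these methods, or to identify the kernel exactly, information
about the remaining zeros would be needed.

\begin{thebibliography}{[(III)]}

\bibitem{Bol} S.~Boldsen, {\em Improved homological stability for the
mapping class group with integral or twisted coefficients}, Math. Z.
{\bf 270} (2012), 297--329.

\bibitem{Faber} C.~Faber, {\em A conjectural description of the
tautological ring of the moduli space of curves}, in Moduli of curves and
abelian varieties, Aspects Math., Vieweg, Braunschweig, 1999, 109--129.

\bibitem{GP} E.~Getzler and R.~Pandharipande, {\em Virasoro constraints
and the Chern classes of the Hodge bundle}, Nuclear Phys. B {\bf 530}
(1998), 701--714.

\bibitem{Giv} A.~Givental, {\em Gromov-Witten invariants and quantization
of quadratic Hamiltonians}, Mosc. Math. J. {\bf 1} (2001), 551--568.

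\bibitem{JP} F.~Janda and A.~Pixton, {\em Socle pairings on tautological
rings}, arXiv:1304.0026.

\bibitem{KR} V.~Kac and A.~Raina, {\em Bombay lectures on highest weight
representations of infinite dimensional Lie algebras}, World Scientific,
1987.

\bibitem{KMZ} R.~Kaufmann, Yu.~Manin, and D.~Zagier, {\em Higher
Weil-Petersson volumes of moduli spaces of stable $n$-pointed curves},
Comm. Math. Phys. {\bf 181} (1996), 763--787.

\bibitem{LX} K.~Liu and H.~Xu, {\em Computing top intersections in the
tautological ring of $\M_g$}, arXiv:1001.4498.

\bibitem{PP1} R.~Pandharipande and A.~Pixton, {\em Relations in the
tautological ring}, arXiv:1101.2236.

\bibitem{PP2} R.~Pandharipande and A.~Pixton, {\em Relations in the
tautological ring of the moduli space of curves}, arXiv:1301.4561.

\bibitem{Pix} A.~Pixton, {\em The tautological ring of $\M_{25}$ is not
Gorenstein}, arXiv:2609.15949.

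\end{thebibliography}
\end{document}
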